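\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsthm,cite}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\newcommand{\B}{\mathbb B}
\newcommand{\Hq}{\mathbb H}
\newcommand{\C}{\mathbb C}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\begin{document}

\title{Denjoy--Wolff theory for slice regular functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the iteration of slice regular self-mappings of the quaternionic unit ball $\B$ and of the right half-space $\Hq^+$. Every such mapping other than the identity has an essentially unique Denjoy--Wolff point $\tau$. In $\Hq^+$, the Denjoy--Wolff theorem holds for all non-M\"obius mappings with a given $\tau$ if and only if $\tau$ is real or infinite. In $\B$ it holds for real $\tau$, and fails whenever $\tau^2$ is not real. Cycles of period two are impossible, except for involutions of a slice, whereas every larger period occurs. The dynamics is in fact universal: each continuous map of an interval is, up to an arbitrarily small error, a factor of the fourth iterate of a polynomial sending $\overline{\B}$ into $\B$. Such polynomials therefore have arbitrarily large entropy, and no distance compatible with the topology of $\B$ satisfies a Schwarz--Pick lemma.
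\end{abstract}

\maketitle

\section{Introduction}

The theorem of Denjoy \cite{Denjoy} and Wolff \cite{Wolff} is the principal application of Julia's lemma. It asserts that the iterates of a holomorphic self-mapping of the unit disc converge to a point of the closed disc, unless the mapping is the identity or an elliptic automorphism. Herv\'e \cite{Herve} extended it to the ball of $\C^n$, and there are versions for many other domains; see \cite{Abate}. For a mapping whose image lies strictly inside a bounded domain, all orbits converge to one fixed point, even in a Banach space \cite{EH}. These results rest on a distance that no holomorphic self-mapping increases.

For the slice regular functions of Gentili and Struppa \cite{GS,GSS}, the classical ingredients of the theorem are available. Bisi and Stoppato \cite{BS} proved a Schwarz--Pick lemma, Alpay, Bolotnikov, Colombo and Sabadini \cite{ABCS} solved the Nevanlinna--Pick problem, and Ren and Wang \cite{RWJ} established the Julia lemma and, at real boundary points, the Julia--Carath\'eodory theorem. Much less is known about iteration. Gentili and Vlacci \cite{GV} studied the fixed points of regular M\"obius transformations. Ren and Wang \cite{RWC} obtained a Denjoy--Wolff theorem for a modified composition, assuming that the mapping preserves a slice. We know of no result on the orbits of a general self-mapping. One difficulty is that regular M\"obius transformations preserve neither the Poincar\'e distance \cite{BS2} nor any Riemannian metric \cite{AS}.

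The aim of this article is to find out how much of the Denjoy--Wolff theorem survives over the quaternions. The answer depends on the position of the Denjoy--Wolff point, and the mappings for which the theorem fails can be as complicated as arbitrary maps of an interval.

We first fix some notation. Let $\B$ be the open unit ball of the quaternions $\Hq$, let $\mathbb S=\{I\in\Hq: I^2=-1\}$ and $\C_I=\mathbb R+\mathbb RI$, and let $[q]=\{pqp^{-1}:p\ne0\}$ be the sphere of $q$. We write $f^n=f\circ\dots\circ f$ for the ordinary iterates. A point $\tau\in\overline\B$ is called a \textit{Denjoy--Wolff point} of a self-mapping $f$ of $\B$ if there is a sequence $\{q_n\}\subset\B$ with
\begin{equation}\label{DW}
q_n\to\tau,\qquad f(q_n)\to\tau,\qquad \limsup_{n\to\infty}\frac{1-|f(q_n)|^2}{1-|q_n|^2}\le1.
\end{equation}
In the disc this is the usual notion. A point of $\B$ is a Denjoy--Wolff point exactly when it is fixed.

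\begin{thm}\label{Wolff}{\bf(Wolff)}
Let $f\ne{\rm id}$ be a slice regular self-mapping of $\B$. Then $f$ has a Denjoy--Wolff point $\tau$, and every such point satisfies
\begin{equation}\label{W}
\Big|\sum_{k=0}^\infty q^k\big(1-f(q)\bar\tau\big)\bar\tau^k\Big|^2\le\frac{1-|f(q)|^2}{1-|q|^2},\qquad\forall\,q\in\B.
\end{equation}
If $f$ has two distinct Denjoy--Wolff points, then both lie on one sphere $[\tau]\subset\partial\B$. In particular, $f$ has at most one fixed point in $\B$.
\end{thm}

\begin{thm}\label{Denjoy}{\bf(Denjoy--Wolff)}
Let $\tau\in\overline\B\cap\C_I$.
\begin{enumerate}
\item[(i)] Let $\tau$ be real, and let $f$ be a slice regular self-mapping of $\B$ with Denjoy--Wolff point $\tau$ which is not a regular M\"obius transformation. Then $f^n(q)\to\tau$ for every $q\in\B$.
\item[(ii)] If $\tau^2$ is not real, there is a slice regular self-mapping $f$ of $\B$ with Denjoy--Wolff point $\tau$, not a regular M\"obius transformation, such that for no $q\in\B\setminus\C_I$ does the distance from $f^n(q)$ to $[\tau]$ tend to $0$.
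\item[(iii)] Let $\tau\in\B$. Then $\tau$ is an attracting fixed point of every slice regular self-mapping of $\B$ that fixes it and has relatively compact image if and only if $\tau^2$ is real.
\end{enumerate}
\end{thm}

Part (iii) shows that the purely imaginary points really differ from the other non-real points. We have not been able to decide whether convergence is global for these points. In the right half-space $\Hq^+$ there are no such exceptional points, and we obtain a complete answer: the Denjoy--Wolff theorem holds precisely for $\tau\in[0,\infty]$; see Theorem \ref{half}.

The next result describes the possible periods. It should be compared with Sharkovskii's theorem for interval maps, where any period larger than one forces period two.

\begin{thm}\label{periods}{\bf(Periods)}
\begin{enumerate}
\item[(i)] If a slice regular self-mapping of $\B$ has a point of minimal period two, then it is the regular extension of an automorphism of order two of some disc $\B\cap\C_I$.
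\item[(ii)] For every $n\ge3$ there is a slice regular self-mapping of $\B$, with relatively compact image, having a circle of points of minimal period $n$.
\end{enumerate}
\end{thm}

Our main theorem measures how badly convergence can fail.

\begin{thm}\label{universal}{\bf(Universality)}
Let $g:[0,1]\to[0,1]$ be continuous and let $\delta>0$. Then there are a polynomial $f(q)=\sum_{k=0}^Nq^ka_k$ with $f(\overline\B)\subset\B$, a compact set $E\subset\B$, and a homeomorphism $E\to[0,1]^3\times S^1$ with first component $\pi:E\to[0,1]$, such that
\begin{equation}\label{U}
f^4(E)\subset\operatorname{int}E,\qquad\big|\pi(f^4(q))-g(\pi(q))\big|<\delta,\qquad\forall\,q\in E.
\end{equation}
\end{thm}

Property \eqref{U} persists under uniformly small perturbations of $f$. In particular, it is not tied to mappings that preserve a slice.

\begin{cor}\label{chaos}
Let $k\ge2$ be an integer.
\begin{enumerate}
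\item[(i)] There is a polynomial $f$ with $f(\overline\B)\subset\B$ whose topological entropy is at least $\frac14\log k$.
\item[(ii)] There is a polynomial $f$ with $f(\overline\B)\subset\B$ such that $f^4$ maps each of $k$ disjoint nonempty compact sets into its own interior.
\item[(iii)] There is no distance on $\B$, inducing its topology, for which all slice regular self-mappings are non-expanding.
\end{enumerate}
\end{cor}

Since $f^n$ is in general not slice regular, one might hope to avoid these phenomena by using the regular composition
$$g\odot f=\sum_{k=0}^\infty f^{\ast k}a_k,\qquad g(q)=\sum_{k=0}^\infty q^ka_k;$$
cf.\ \cite{RWC}. The regular iterates $f^{\odot1}=f$, $f^{\odot(n+1)}=f^{\odot n}\odot f$ of a self-mapping are always regular on $\B$, and they are self-mappings when $f$ preserves a slice. Without this assumption they need not even form a normal family.

\begin{thm}\label{regular}{\bf(Regular iterates)}
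For every $a\in(0,1)$ there is a regular M\"obius transformation $f$ of $\B$ such that, for all large $n$,
$$\max_{|q|=a}\big|f^{\odot n}(q)\big|\ge\frac a4\Big(\frac{1+a}{1+a^2}\Big)^{n/2}.$$
\end{thm}

Theorems \ref{Wolff} and \ref{periods} (i) use the positive kernel of \cite{ABCS}, in the spirit of Sarason's treatment of Julia's lemma \cite{Sarason}. The existence of $\tau$ follows from Wolff's classical approximation argument, and Theorem \ref{Denjoy} (i) is a short consequence of \cite{BS,RWJ}. Theorem \ref{universal} is proved by a blow-up at a non-real boundary point, which produces a model map containing an arbitrary holomorphic function with positive real part. We then rescale a return map of the model, a device familiar from homoclinic bifurcations \cite{GST}.

The paper is organized as follows. Section \ref{S2} collects the preliminary results. Section \ref{S3} contains the proofs of Theorems \ref{Wolff}, \ref{Denjoy}, \ref{periods} and \ref{regular}. Section \ref{S4} treats the right half-space, where Theorem \ref{universal} and Corollary \ref{chaos} are also proved.

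\section{Preliminaries}\label{S2}

We refer to \cite{GSS} for the basic theory, and from now on we say `regular' for `slice regular'. Put $\langle p,q\rangle=\re(p\bar q)$. Let $\Omega$ be $\B$ or $\Hq^+=\{\re q>0\}$, and let $\Omega_I=\Omega\cap\C_I$. A real differentiable function $f:\Omega\to\Hq$ is \textit{regular} if $(\partial_x+I\partial_y)f(x+yI)=0$ on each $\Omega_I$. If $J\in\mathbb S$ is orthogonal to $I$, then $f=F+GJ$ on $\Omega_I$ with $F,G:\Omega_I\to\C_I$ holomorphic.

The regular functions on $\B$ are the convergent series $\sum q^ka_k$. Their \textit{regular product} $\ast$ is the product of power series in a central variable, and $f^{-\ast}$ denotes the inverse for this product. One has
$$f\ast g(q)=f(q)\,g\big(f(q)^{-1}qf(q)\big)$$
when $f(q)\neq0$, and $f\ast g(q)=0$ otherwise. Hence $|f^{\ast k}|\le\rho^k$ on $\{|q|\le r\}$ if $|f|\le\rho$ there. This shows that $g\odot f$ is well defined. The \textit{regular M\"obius transformations} of $\B$ are the mappings
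$$(1-q\bar u)^{-\ast}\ast(q-u)v,\qquad |u|<1,\quad|v|=1.$$
They are continuous on $\overline\B$ and have modulus one on $\partial\B$.

\begin{prop}[\cite{GSS}]\label{quot}
Let $f,g$ be regular on $\B$, with $f$ free of zeros. Then $q\mapsto f(q)^{-1}qf(q)$ is a homeomorphism of $\B$. Its inverse $T_f$ maps each sphere $[q]$ onto itself, and
$$f^{-\ast}\ast g(q)=f(T_f(q))^{-1}g(T_f(q)).$$
\end{prop}

\begin{prop}[\cite{ABCS}]\label{kernel}
If $f$ is a regular self-mapping of $\B$, then the kernel
$$K(p,q)=\sum_{k=0}^\infty p^k\big(1-f(p)\overline{f(q)}\big)\bar q^k$$
is positive, that is, every matrix $\big(K(q_i,q_j)\big)$ is positive semidefinite.
\end{prop}

Note that $K(q,q)=(1-|f(q)|^2)/(1-|q|^2)$ and that
\begin{equation}\label{Stein}
K(p,q)-pK(p,q)\bar q=1-f(p)\overline{f(q)}.
\end{equation}
The Cauchy--Schwarz inequality gives
\begin{gather}
|K(x,q)|^2\le K(x,x)K(q,q),\label{CS1}\\
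|K(x,p)-K(x,q)|^2\le K(x,x)\big(K(p,p)+K(q,q)-2\re K(p,q)\big).\label{CS2}
\end{gather}

For $\tau\in[-1,1]$ set
$$V_\tau(q)=\frac{|1-\tau q|^2}{1-|q|^2}.$$
This function is constant on every sphere $[q]$.

\begin{lem}\label{strict}
Let $f$ be a regular self-mapping of $\B$, not a regular M\"obius transformation, with a real Denjoy--Wolff point $\tau$. Then $V_\tau(f(q))<V_\tau(q)$ for all $q\in\B\setminus\{\tau\}$.
\end{lem}

\begin{proof}
If $|\tau|<1$, the Schwarz--Pick lemma \cite{BS} states that
$$\big|(1-\tau f)^{-\ast}\ast(f-\tau)(q)\big|<\big|(1-\tau q)^{-1}(q-\tau)\big|,\qquad q\ne\tau.$$
Since $V_\tau(q)$ is an increasing function of the right-hand side, Proposition \ref{quot} turns this into $V_\tau(f(T(q)))<V_\tau(q)$, where $T=T_{1-\tau f}$.

If $\tau=1$, pass to a subsequence in \eqref{DW} along which the quotient tends to some $\alpha\le1$. The Julia lemma \cite[Theorem 1]{RWJ} states that $\alpha>0$ and
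$$\re\big((1-f)^{-\ast}\ast(1+f)(q)\big)>\frac1\alpha\re\big((1-q)^{-1}(1+q)\big).$$
This again gives $V_1(f(T(q)))<V_1(q)$. In both cases $T$ is onto and $V_\tau\circ T=V_\tau$, so the claim follows. For $\tau=-1$, consider $-f(-q)$.
\end{proof}

Our examples are regular extensions of holomorphic mappings. Fix $I\in\mathbb S$. For a non-real quaternion $q$ write
\begin{equation}\label{coord}
q=u+v,\qquad u\in\C_I,\quad v\perp\C_I,\qquad z=z(q)=\re q+I|\im q|.
\end{equation}
Then $u=\lambda z+(1-\lambda)\bar z$ for some $\lambda\in[0,1]$, and $|v|^2=\lambda(1-\lambda)|z-\bar z|^2$.

\begin{lem}\label{ext}
Let $\varphi:\Omega_I\to\Omega_I$ be holomorphic and let $f$ be its regular extension to $\Omega$. Put $\gamma(z)=(\varphi(z)-\varphi(\bar z))/(z-\bar z)$. Then the components of $f(q)=u'+v'$ are
\begin{equation}\label{dyn}
u'=\varphi(z)+(u-z)\gamma(z),\qquad v'=v\gamma(z).
\end{equation}
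Moreover $f(\Omega)\subset\Omega$, and $f(\Omega)$ is relatively compact in $\Omega$ if $\varphi(\Omega_I)$ is.
\end{lem}

\begin{proof}
The representation formula \cite{GSS} reads $f(q)=\varphi(z)+(q-z)\gamma(z)$, which is \eqref{dyn}. Thus
$$u'=\lambda\varphi(z)+(1-\lambda)\varphi(\bar z),\qquad|v'|^2=\lambda(1-\lambda)|\varphi(z)-\varphi(\bar z)|^2.$$
It follows that
$$\re f(q)=\lambda\re\varphi(z)+(1-\lambda)\re\varphi(\bar z),\qquad|f(q)|^2=\lambda|\varphi(z)|^2+(1-\lambda)|\varphi(\bar z)|^2,$$
which proves the remaining assertions. The second identity is the convex combination identity of \cite{RWG}.
\end{proof}

\section{Proofs of Main Theorems}\label{S3}

\begin{proof}[Proof of Theorem $\ref{Wolff}$]
Let $r_n\uparrow1$. By Brouwer's theorem, applied on $\{|q|\le r_n\}$, there are points $q_n=r_nf(q_n)$. A subsequence converges to some $\tau\in\overline\B$, and it satisfies \eqref{DW} because $|f(q_n)|\ge|q_n|$.

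Now let $\tau$ be any Denjoy--Wolff point, with a sequence $\{q_n\}$ as in \eqref{DW}. For every $x\in\B$,
$$K(x,q_n)\longrightarrow h_\tau(x):=\sum_{k=0}^\infty x^k\big(1-f(x)\bar\tau\big)\bar\tau^k.$$
Since $\limsup K(q_n,q_n)\le1$, inequality \eqref{CS1} gives \eqref{W}. From \eqref{Stein} we also obtain
\begin{equation}\label{Stein2}
h_\tau(x)-xh_\tau(x)\bar\tau=1-f(x)\bar\tau.
\end{equation}

Suppose that $\sigma\ne\tau$ is another Denjoy--Wolff point, with sequence $\{p_n\}$, and that $\sigma,\tau$ do not lie on a common sphere of $\partial\B$. The real linear map $X\mapsto X-\sigma X\bar\tau$ is then invertible, since a nonzero element of its kernel would force $|\sigma|=|\tau|=1$ and $\sigma=X\tau X^{-1}$. By \eqref{Stein}, $K(p_n,q_n)$ converges to the unique solution of
$$X-\sigma X\bar\tau=1-\sigma\bar\tau,$$
which is $X=1$. Hence \eqref{CS2} yields $h_\sigma=h_\tau=:h$. Subtracting the equations \eqref{Stein2} for $\sigma$ and $\tau$, we find
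$$\big(f(x)-xh(x)\big)(\bar\sigma-\bar\tau)=0.$$
Thus $f(x)=xh(x)$. Now \eqref{Stein2} gives $h=1$, so $f={\rm id}$, a contradiction.
\end{proof}

\begin{rem}
Several Denjoy--Wolff points can occur. Let $\varphi$ be a hyperbolic automorphism of $\B_I$ fixing $\pm I$, with $\varphi'(I)<1$. By Lemma \ref{ext}, its extension fixes every $J\in\mathbb S$. Along the radius ending at $J$, the quotient in \eqref{DW} tends to $\lambda\varphi'(I)+(1-\lambda)\varphi'(-I)$. This is less than $1$ for $J$ close to $I$.
\end{rem}

\begin{proof}[Proof of Theorem $\ref{Denjoy}$]
(i) By Lemma \ref{strict}, the sequence $V_\tau(f^n(q))$ is non-increasing. An accumulation point $p\in\B$ of the orbit therefore satisfies $V_\tau(f(p))=V_\tau(p)$, whence $p=\tau$. An accumulation point $p\in\partial\B$ satisfies $1-\tau p=0$, because $V_\tau$ is bounded on the orbit. Again $p=\tau$.

(ii) We may assume that $z(\tau)=\tau$, replacing $I$ by $-I$ if necessary. We look for a linear fractional mapping $\varphi$ of $\B_I$ into, but not onto, itself, with Denjoy--Wolff point $\tau$ and
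\begin{equation}\label{far}
|\varphi(\bar\tau)-\tau|>|\bar\tau-\tau|.
\end{equation}

Suppose first that $|\tau|<1$, and let $m$ be an automorphism of $\B_I$ with $m(\tau)=0$. The set $D=\{w:|m(w)|\le|m(\bar\tau)|\}$ is a Euclidean disc whose centre lies on the line $\mathbb R\tau$ and differs from $\tau$. So $D$ has a unique point farthest from $\tau$, and this point lies on $\mathbb R\tau$. It is not $\bar\tau$, since $\tau^2\notin\mathbb R$. Hence there is an interior point $w$ of $D$ with $|w-\tau|>|\bar\tau-\tau|$. Take
$$\varphi=m^{-1}(cm),\qquad c=m(w)/m(\bar\tau).$$
Here $0<|c|<1$, so $\varphi$ has relatively compact image.

Suppose next that $|\tau|=1$. Let $\omega$ be a M\"obius map of $\B_I$ onto the right half-plane with $\omega(\tau)=\infty$, and take
$$\varphi=\omega^{-1}(2\omega+b),\qquad\re b>0.$$
Then $\varphi(\tau)=\tau$ and $\varphi'(\tau)=1/2$. Since $\omega(\bar\tau)$ is finite and purely imaginary, $b$ can be chosen so that $\varphi(\bar\tau)$ is any prescribed point of $\B_I$. As $|\bar\tau-\tau|<2$, we can achieve \eqref{far}.

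Let $f$ be the regular extension of $\varphi$. It is a self-mapping of $\B$ with Denjoy--Wolff point $\tau$. It is not a regular M\"obius transformation, since $|\varphi|$ is not identically one on $\partial\B_I$. Let $q\notin\C_I$, write $f^n(q)=u_n+v_n$ as in \eqref{coord}, and put $z_n=z(f^n(q))$. By \eqref{dyn},
$$v_{n+1}=v_n\gamma(z_n).$$
Since $\varphi$ is injective, no $v_n$ vanishes. If the orbit approached $[\tau]$, we would have $z_n\to\tau$ and, by \eqref{far}, $|\gamma(z_n)|\to|\gamma(\tau)|>1$. Then $|v_n|\to\infty$, which contradicts $|v_n|\le|z_n|$.

(iii) If $\tau^2\notin\mathbb R$, the mapping just constructed has relatively compact image and $\tau$ is not attracting.

Let $\tau^2\in\mathbb R$, that is, $\bar\tau=\pm\tau$. Then $A\zeta=\zeta-\tau\zeta\bar\tau$ is a self-adjoint positive definite operator on $\Hq=\mathbb R^4$, and $\|\xi\|^2=\langle A^{-1}\xi,\xi\rangle$ defines a norm. We claim that, for every regular self-mapping $f$ fixing $\tau$, the real differential $L$ of $f$ at $\tau$ satisfies $\|L\|\le1$.

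For $q\in\B$ define $\zeta=\zeta(q)$ by $\zeta-q\zeta\bar\tau=q-f(q)$. By \eqref{Stein2}, we have $h_\tau(q)=1+\zeta\bar\tau$ and $f(q)=qh_\tau(q)-\zeta$. Substituting these into \eqref{W} and expanding, we get
$$(1+|\tau|^2)|\zeta|^2-2\langle q\zeta\bar\tau,\zeta\rangle\le2\langle\zeta,q-\tau\rangle.$$
Put $q=\tau+t\xi$, divide by $t^2$ and let $t\to0$. Then $\zeta/t$ tends to $\zeta_0=A^{-1}(\xi-L\xi)$. Since $\langle\tau\zeta_0\bar\tau,\zeta_0\rangle\le|\tau|^2|\zeta_0|^2$, we obtain $\langle A\zeta_0,\zeta_0\rangle\le2\langle\zeta_0,\xi\rangle$. Consequently,
$$\|L\xi\|^2=\|\xi\|^2-2\langle\zeta_0,\xi\rangle+\langle A\zeta_0,\zeta_0\rangle\le\|\xi\|^2,$$
as claimed.

If $f$ has relatively compact image, then $\tau+s(f-\tau)$ is still a self-mapping of $\B$ for some $s>1$. Applying the claim to it gives $\|L\|\le1/s<1$, so $\tau$ is attracting.
\end{proof}

We next turn to periodic points.

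\begin{proof}[Proof of Theorem $\ref{periods}$]
(i) Let $f(p)=q$ and $f(q)=p$ with $p\ne q$. Then $K(p,p)K(q,q)=1$, so $X=K(p,q)$ satisfies $|X|\le1$ by \eqref{CS1}. Put $\mathcal LZ=Z-pZ\bar q$ and $Y=1-p\bar q$. By \eqref{Stein},
$$\mathcal LX=\overline Y,\qquad\mathcal L1=Y.$$

Write $p=p_0+p_1I$ and $q=q_0+q_1J$ with $p_1,q_1\ge0$ and $I,J\in\mathbb S$. The map $SZ=-IZJ$ is an orthogonal involution of $\Hq$. On its eigenspaces $\Hq_\pm$ we have $ZJ=\pm IZ$. Therefore $\mathcal L$ preserves $\Hq_\pm$ and acts there as left multiplication by $1-p(q_0\mp q_1I)$. The moduli $a_\pm$ of these two factors satisfy $a_-^2-a_+^2=4p_1q_1$.

Denote by $Z_\pm$ the components of $Z$ in $\Hq_\pm$. Then
$$|X|^2=\frac{|(\overline Y)_+|^2}{a_+^2}+\frac{|(\overline Y)_-|^2}{a_-^2},\qquad1=\frac{|Y_+|^2}{a_+^2}+\frac{|Y_-|^2}{a_-^2}.$$
Moreover, $2|Z_+|^2=|Z|^2+\langle SZ,Z\rangle$ and $S1=\langle I,J\rangle-I\times J$. Hence
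$$|(\overline Y)_+|^2-|Y_+|^2=2\re Y\,\langle\im Y,I\times J\rangle=2p_1q_1|I\times J|^2\re Y.$$
Since $|\overline Y|=|Y|$, it follows that
$$|X|^2-1=\frac{8p_1^2q_1^2\,|I\times J|^2\re Y}{a_+^2a_-^2}.$$
As $\re Y>0$ and $|X|\le1$, we conclude that $p_1q_1\,I\times J=0$. Thus $p$ and $q$ lie in a common slice, which we may call $\C_I$.

Split $f=F+GJ'$ on $\B_I$, where $J'\perp I$. Then $|F|^2+|G|^2<1$, and $F$ interchanges $p$ and $q$. By the classical Schwarz--Pick lemma, $F$ is an automorphism of order two. Hence $G$ tends to $0$ at $\partial\B_I$, and so $G=0$.

(ii) Let $\psi=2\pi/n$, so that $\sin\psi>0$. For small $t>0$ put
$$x=-\frac{t(1-\cos\psi)+t^2}{\sin\psi},\qquad u=x+tI,\qquad z=x+\frac I2,$$
and
$$w_1=u+(z-u)e^{I\psi},\qquad w_2=u+(\bar z-u)e^{I\psi}.$$
Since $\langle u,Ie^{I\psi}\rangle=t+t^2$, we have
$$|w_1|^2=|z|^2+(1-2t)t^2,\qquad|w_2|^2=|z|^2-(1+2t)t^2.$$
With $c=1-|z|^2$, this gives
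$$(1-|w_1|^2)(1-|w_2|^2)=c^2+4ct^3-(1-4t^2)t^4>c^2$$
for small $t$. As $|w_1-w_2|=|z-\bar z|$, the hyperbolic distance between $w_1$ and $w_2$ is strictly less than that between $z$ and $\bar z$. So there is a holomorphic $\varphi:\B_I\to\B_I$ with relatively compact image such that $\varphi(z)=w_1$ and $\varphi(\bar z)=w_2$.

For this mapping $\gamma(z)=e^{I\psi}$. By \eqref{dyn}, its extension satisfies
$$f(u+v)=u+ve^{I\psi}\qquad\text{whenever }v\perp\C_I,\quad|v|^2=\tfrac14-t^2.$$
All these points have minimal period $n$.
\end{proof}

\begin{proof}[Proof of Theorem $\ref{regular}$]
Put $\kappa=1/(1+a^2)$. Choose $U\in\C_I$ with $|U|=1$ and $2\kappa\re U=-1$, and choose $J\in\mathbb S$ orthogonal to $I$. With $u=-aJ\overline U$, let
$$f(q)=(1-q\bar u)^{-\ast}\ast(q-u)U=(1+a^2q^2)^{-1}\big(a(1+q^2)J+(1-a^2)qU\big).$$

Let $\iota$ be a central imaginary unit, so that $\Hq[\iota]=\Hq\otimes\C$. The evaluations of a series $\sum q^ka_k$ at $0$ and at $\iota a$ are homomorphisms for the regular product. They send $f$ to
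$$T_0=aJ\qquad\text{and}\qquad T_1=a\kappa(J+\iota U),$$
respectively. From $1+U^2=2(\re U)U$ and $JU+UJ=2(\re U)J$ we get $T_1^2=-\iota aT_1$. Also $T_0^2=-a^2$. Thus both evaluations annihilate $f^{\ast3}+a^2f$.

Every regular function on $\B$ can be written uniquely as
$$g=c_0+qc_1+q^2c_2+q(q^2+a^2)h$$
with $h$ regular, and then
$$g\odot f=c_0+fc_1+f^{\ast2}c_2+(f^{\ast3}+a^2f)\ast(h\odot f).$$
Evaluating at $0$ and $\iota a$, we see that the corresponding coefficients $c_j'$ of $g\odot f$ satisfy
$$c_0'=c_0+aJc_1-a^2c_2,\qquad c_0'+\iota ac_1'-a^2c_2'=c_0+T_1(c_1-\iota ac_2).$$
Using $1-\kappa=a^2\kappa$ and $1+\kappa U=-\kappa\overline U$, we deduce that
$$c_1'=\kappa(Uc_1-aJc_2),\qquad c_2'=\kappa(aJc_1+\overline Uc_2).$$
In terms of $e=-Jc_2$, this reads
$$c_1'\pm e'=\kappa(U\pm a)(c_1\pm e).$$

We start from $g={\rm id}$, for which $c_1=1$ and $e=0$. The coefficient $c_1$ of $f^{\odot n}$ is then
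$$\frac{(\kappa(U-a))^n+(\kappa(U+a))^n}2,\qquad\text{where}\quad|\kappa(U\mp a)|^2=\frac{1\pm a}{1+a^2}.$$
Since $f^{\odot n}(aI)-f^{\odot n}(-aI)=2aIc_1$, the theorem follows.
\end{proof}

\section{Denjoy--Wolff theorem in $\Hq^+$}\label{S4}

The Cayley transformation $\mathcal C(q)=(1+q)^{-1}(1-q)$ is an involution which interchanges $\B$ and $\Hq^+$, with $\mathcal C(\infty)=-1$. We call $\tau\in\overline{\Hq^+}\cup\{\infty\}$ a Denjoy--Wolff point of $f:\Hq^+\to\Hq^+$ if $\mathcal C(\tau)$ satisfies \eqref{DW} for the mapping $\mathcal C\circ f\circ\mathcal C$.

This last mapping is usually not regular, so the dynamics in the two domains are not equivalent. For regular $f$ we also introduce the regular function
$$\widehat f=(1+f\circ\mathcal C)^{-\ast}\ast(1-f\circ\mathcal C),$$
and we call $f$ a regular M\"obius transformation of $\Hq^+$ if $\widehat f$ is one of $\B$.

\begin{thm}\label{half}{\bf(Denjoy--Wolff)}
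Every regular self-mapping $f\ne{\rm id}$ of $\Hq^+$ has a Denjoy--Wolff point, and all such points lie on one sphere. For $\tau\in\overline{\Hq^+}\cup\{\infty\}$ the following conditions are equivalent:
\begin{enumerate}
\item[(i)] for every regular self-mapping of $\Hq^+$ with Denjoy--Wolff point $\tau$, other than a regular M\"obius transformation, all orbits converge to $\tau$;
\item[(ii)] for every such mapping, all orbits approach the sphere $[\tau]$, where $[\infty]=\{\infty\}$;
\item[(iii)] $\tau\in[0,\infty]$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $p\in\B$ and $w=\mathcal C\circ f\circ\mathcal C(p)$. Since $1+f\circ\mathcal C(p)=2(1+w)^{-1}$, Proposition \ref{quot} shows that
\begin{equation}\label{twist}
\widehat f(\tilde p)=w,\qquad\text{where}\quad\tilde p=(1+w)p(1+w)^{-1},
\end{equation}
and that $p\mapsto\tilde p$ is a bijection of $\B$. So $\widehat f$ is a regular self-mapping of $\B$, and it is the identity only if $f$ is.

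If $w_n\to\sigma$, then $p_n\to\sigma$ if and only if $\tilde p_n\to\sigma$. For $\sigma\ne-1$ this follows by continuity, and for $\sigma=-1$ from $|\tilde p_n+1|=|p_n+1|$. Since also $|\tilde p_n|=|p_n|$, the Denjoy--Wolff points of $f$ are the images under $\mathcal C$ of those of $\widehat f$. The first assertion now follows from Theorem \ref{Wolff}.

Assume (iii), so that $\sigma=\mathcal C(\tau)$ is real. By Lemma \ref{strict} and \eqref{twist},
$$V_\sigma(w)<V_\sigma(\tilde p)=V_\sigma(p),\qquad p\ne\sigma.$$
The proof of Theorem \ref{Denjoy} (i) applies to the continuous mapping $\mathcal C\circ f\circ\mathcal C$ and yields (i). Clearly (i) implies (ii).

Finally, let $\tau\in\C_I$ be non-real. As in the proof of Theorem \ref{Denjoy} (ii), it suffices to find a linear fractional mapping $\varphi$ of the half-plane $\Hq^+_I$ satisfying \eqref{far}, and we use the same two constructions. If $\re\tau>0$, the disc $D$ has its centre on the line $\tau+\mathbb R$, and this centre differs from $\tau$. The line does not contain $\bar\tau$, so $\bar\tau$ is not the point of $D$ farthest from $\tau$. If $\re\tau=0$, then $\varphi(\bar\tau)$ may be any point of the half-plane. Thus (ii) fails.
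\end{proof}

We now prepare the proof of Theorem \ref{universal}. Identify $\C_i$ with $\C$, and let $\C^+$ be the right half-plane. For $u\in\C$ the symbol $\im u$ now denotes the usual real number. Given a holomorphic function $W:\C^+\to\C^+$ and a number $A>0$, define a self-mapping of $\mathcal X=\C^+\times(0,\infty)$ by
\begin{equation}\label{model}
\mathcal M(\zeta,m)=\Big(A+m\overline{W(\zeta)}+im|W(\zeta)|^2,\ m|W(\zeta)|^2\Big).
\end{equation}

We shall see that $\mathcal M$ describes a regular mapping near the boundary point $i$. In the notation \eqref{coord} with $I=i$, put $d=\im z-\im u$, so that
\begin{equation}\label{d}
u=z-id,\qquad|v|^2=d\,(2\im z-d).
\end{equation}
For $\varepsilon>0$ define
$$\Lambda_\varepsilon(q)=\Big(\frac{z-i}\varepsilon,\frac d\varepsilon\Big).$$
If $X\subset\mathcal X$ is compact and $\varepsilon$ is small, then $q\mapsto(\Lambda_\varepsilon(q),v/|v|)$ is a homeomorphism of $\Lambda_\varepsilon^{-1}(X)\subset\Hq^+$ onto $X\times S^1$.

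\begin{lem}\label{blowup}
Let $X\subset\mathcal X$ be compact, $n\in\mathbb N$ and $\delta>0$. For all sufficiently small $\varepsilon>0$ there is a regular self-mapping $f$ of $\Hq^+$ with relatively compact image such that
$$\big|\Lambda_\varepsilon(f^n(q))-\mathcal M^n(\Lambda_\varepsilon(q))\big|<\delta,\qquad\forall\,q\in\Lambda_\varepsilon^{-1}(X).$$
\end{lem}

\begin{proof}
For $\kappa>0$ the function
$$W_\kappa(\zeta)=\Big(\frac1{W(\zeta)+\kappa}+\kappa(1+\zeta)\Big)^{-1}$$
maps $\C^+$ into $\C^+$ and is bounded by $1/\kappa$. It converges to $W$ locally uniformly as $\kappa\to0$. Replacing $W$ by $W_\kappa$ with $\kappa$ small, we may assume that $W$ is bounded and that, for some $c>0$,
$$W(\zeta)=c/\zeta+O(|\zeta|^{-2})\qquad\text{as }\zeta\to\infty\text{ in }\C^+.$$

Let $f$ be the regular extension of the holomorphic function
$$\varphi(w)=i+\varepsilon(A+ic)+2\,\overline{W\big((\bar w-i)/\varepsilon\big)},\qquad w\in\C^+.$$
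This function is bounded and $\re\varphi\ge\varepsilon A$, so $f$ has relatively compact image by Lemma \ref{ext}.

Let $z=i+\varepsilon\zeta$ and $d=\varepsilon m$, with $(\zeta,m)$ in a fixed compact subset of $\mathcal X$. Uniformly on this subset,
$$\varphi(z)=i+\varepsilon A+O(\varepsilon^2),\qquad\varphi(\bar z)=i+2\overline{W(\zeta)}+O(\varepsilon).$$
Hence $\gamma(z)=i\overline{W(\zeta)}+O(\varepsilon)$. By \eqref{dyn} and \eqref{d}, the point $f(q)=u'+v'$ satisfies
$$u'=i+\varepsilon\big(A+m\overline{W(\zeta)}\big)+O(\varepsilon^2),\qquad|v'|^2=2\varepsilon m|W(\zeta)|^2+O(\varepsilon^2).$$
Its remaining coordinates are therefore
$$d'=\frac{|v'|^2}{\im z'+\im u'}=\varepsilon m|W(\zeta)|^2+O(\varepsilon^2),\qquad z'=u'+id'.$$
Thus $\Lambda_\varepsilon\circ f=\mathcal M\circ\Lambda_\varepsilon+O(\varepsilon)$. Applying this $n$ times, on compact neighbourhoods of the sets $X,\mathcal M(X),\dots,\mathcal M^{n-1}(X)$, proves the lemma.
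\end{proof}

It remains to choose $W$ and $A$. We take $W$ close to the constant $i/2$, except in a tiny neighbourhood of $-i$, where it has modulus close to $8$. A passage through this neighbourhood multiplies $m$ by about $64$. Each of the next three steps divides $m$ by about $4$ and brings $\zeta$ much closer to the imaginary axis. The orbit then returns to the neighbourhood of $-i$, and the return map is governed by $|W|$ there.

\begin{prop}\label{design}
Let $g:[0,1]\to[0,1]$ be continuous and let $\delta>0$. There are $W$ and $A$ as above, and a compact set $X\subset\mathcal X$ with a homeomorphism $X\to[0,1]^3$ whose first component is $\pi$, such that
$$\mathcal M^4(X)\subset\operatorname{int}X\qquad\text{and}\qquad|\pi\circ\mathcal M^4-g\circ\pi|<\delta\ \text{ on }X.$$
\end{prop}

\begin{proof}
Let $\chi$ be a conformal map of $\C^+$ onto the half-disc $\Delta=\{w\in\C^+:|w|<8\}$ with $\chi(\infty)=i/2$. By Schwarz reflection there is $c>0$ such that
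\begin{equation}\label{chi}
\chi(\omega)=\frac i2+\frac c\omega+O(|\omega|^{-2}),\qquad\re\chi(\omega)=O\Big(\re\frac1\omega\Big)
\end{equation}
as $\omega\to\infty$ in $\C^+$. Fix a compact interval $\Sigma\subset\mathbb R$ such that $\Gamma=\chi(i\Sigma)$ is an arc of the circle $|w|=8$ in the open first quadrant. Again by reflection, $\chi$ is holomorphic near $i\Sigma$. We identify $[0,1]$ affinely with $\Sigma$. After a small change of $g$, we may assume that $g(\Sigma)\subset\operatorname{int}\Sigma$.

Let $P$ be an even polynomial with real coefficients and $P(i/2)=0$, to be chosen later. Below, $\eta>0$ is small, and the implied constants may depend on $P$ but not on $\eta$. The function $\Theta(w)=we^{\eta P(w)}$ preserves the imaginary axis and satisfies $\Theta'=1+O(\eta)$ on $\overline\Delta$. Hence $\re\Theta(w)=(1+O(\eta))\re w$ on $\Delta$, and we may define
$$W(\zeta)=\Theta\Big(\chi\Big(\frac{\zeta+i}\eta\Big)\Big),\qquad A=\eta^3.$$

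We first describe $\mathcal M$ away from $-i$. For $|\zeta+i|\ge1$, it follows from \eqref{chi} and $P(i/2)=0$ that
$$W(\zeta)=\frac i2+\frac{c\eta}{\zeta+i}+O(\eta^2),\qquad\re W(\zeta)=O(\eta\re\zeta).$$
Note also that $|W|^2-\im W=-\frac14+|W-\frac i2|^2$. Put
$$\beta(\zeta)=4c\im\frac1{\zeta+i},\qquad b=\beta(-4i).$$
For $|\zeta+i|\ge1$ and bounded $m$, the point $(\zeta',m')=\mathcal M(\zeta,m)$ then satisfies
\begin{equation}\label{step}
\begin{gathered}
\eta^3\le\re\zeta'\le\eta^3+O(\eta\re\zeta),\qquad\im\zeta'=-\frac m4+O(\eta^2),\\
m'=\frac m4\big(1+\eta\beta(\zeta)\big)+O(\eta^2).
\end{gathered}
\end{equation}

Let $X$ be the set of points
$$\zeta=-i+\eta(\sigma+is),\qquad m=1+\eta(b-s+\mu),$$
where
$$s\in\Sigma,\qquad\eta^2/2\le\sigma\le\eta^{3/2},\qquad|\mu|\le\eta^{1/2},$$
and let $\pi=s$. Take $(\zeta,m)\in X$ and write $(\zeta_j,m_j)=\mathcal M^j(\zeta,m)$ and $w_s=\chi(is)$. Since $|w_s|=8$ and $\chi(\sigma+is)=w_s+O(\eta^{3/2})$, formula \eqref{model} gives
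$$\zeta_1=\overline{w_s}+64i+O(\eta),\qquad\frac{m_1}{64}=1+\eta\big(b-s+2\re P(w_s)\big)+O(\eta^{3/2}).$$
Applying \eqref{step} twice, we obtain
$$\zeta_2=-16i+O(\eta),\qquad\zeta_3=-4i+O(\eta),\qquad\re\zeta_3=O(\eta^2),$$
and
$$\frac{m_3}4=1-\eta\big(F(s)-2\re P(w_s)\big)+O(\eta^{3/2}),$$
where
$$F(s)=s-b-\beta(\overline{w_s}+64i)-\beta(-16i).$$
The function $F$ is continuous and does not depend on $P$ or $\eta$.

A third application of \eqref{step} gives
$$\eta^3\le\re\zeta_4\le O(\eta^3),\qquad\im\zeta_4=-\frac{m_3}4+O(\eta^2),\qquad m_4=\frac{m_3}4(1+\eta b)+O(\eta^2).$$
Hence the coordinates $(s',\sigma',\mu')$ of $(\zeta_4,m_4)$ satisfy
\begin{equation}\label{return}
s'=F(s)-2\re P(w_s)+O(\eta^{1/2}),\qquad\eta^2\le\sigma'\le O(\eta^2),\qquad\mu'=O(\eta).
\end{equation}

We now choose $P$. Let $\Gamma^2=\{w^2:w\in\Gamma\}$, an arc in the open upper half-plane. The union of $\Gamma^2$, its conjugate arc and the point $-1/4$ is a compact set with empty interior and connected complement. Define a continuous real function on it by giving it the value $\frac12(F(s)-g(s))$ at $w_s^2$ and at $\overline{w_s}^{\,2}$, and the value $0$ at $-1/4$. By Mergelyan's theorem, this function is a uniform limit of polynomials $p$. Replacing $p$ by $\frac12\big(p(w)+\overline{p(\bar w)}\big)$ and subtracting a small constant, we may assume that $p$ has real coefficients and $p(-1/4)=0$.

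Thus, with $P(w)=p(w^2)$, the function $F(s)-2\re P(w_s)$ is as close to $g$ as we wish, uniformly on $\Sigma$. Once $P$ is fixed, \eqref{return} proves the proposition for all sufficiently small $\eta$.
\end{proof}

\begin{proof}[Proof of Theorem $\ref{universal}$]
Take $W$, $A$ and $X$ from Proposition \ref{design}. Its conclusions are stable under small uniform perturbations of $\mathcal M^4$ on $X$. Lemma \ref{blowup} with $n=4$ therefore gives a regular self-mapping $f$ of $\Hq^+$, with relatively compact image, which satisfies \eqref{U} for $E=\Lambda_\varepsilon^{-1}(X)$ and the projection $\pi\circ\Lambda_\varepsilon$.

Every compact subset of $\Hq^+$ lies in the ball $\{|q-R|<R\}$ when $R>0$ is large. So there are $0<r<R$ such that $\{|q-R|<r\}$ contains both $E$ and the closure of $f(\Hq^+)$. Conjugate $f$ by the map $q\mapsto(q-R)/r$, which has real coefficients and hence preserves regularity. We obtain a function which is regular on $\{|q|<R/r\}$, maps $\overline\B$ into $\B$, and satisfies \eqref{U}. Its Taylor polynomials converge uniformly on $\overline\B$, and those of high degree have the required properties.
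\end{proof}

\begin{proof}[Proof of Corollary $\ref{chaos}$]
Fix disjoint closed intervals $J_1,\dots,J_k\subset[1/4,3/4]$ of positive length. For $f$, $E$ and $\pi$ as in Theorem \ref{universal}, put $E_j=\pi^{-1}(J_j)$.

(i) Choose $g$ taking the values $0$ and $1$ at the two endpoints of each $J_j$, and take $\delta=1/4$. Call a path in $E$ \textit{long} if $\pi$ takes all values of $[1/4,3/4]$ on it. Such paths exist. For every $j$, a long path contains a subpath in $E_j$ whose ends project to the two endpoints of $J_j$. By \eqref{U}, the image of this subpath under $f^4$ is again long.

By induction, every word $j_0,\dots,j_{n-1}$ is realized by a point $q$ with $f^{4l}(q)\in E_{j_l}$ for $0\le l<n$. Since the sets $E_j$ are compact and disjoint, $f^4|_E$ has topological entropy at least $\log k$. Hence $f$ has entropy at least $\frac14\log k$.

(ii) Choose $g$ equal on each $J_j$ to the midpoint of $J_j$, and take $\delta$ small. Then $f^4(E_j)\subset\operatorname{int}E_j$ for every $j$.

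(iii) Topological entropy on a compact metrizable space does not depend on the distance, and it vanishes for non-expanding maps. So no distance inducing the topology of $\B$ can make the mapping in (i) non-expanding.
\end{proof}

\end{document}
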